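\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Cc}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathbf M}
\newcommand{\NN}{\mathbf N}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[The cohomology of $BPU(n)$]{The cohomology of the classifying space of $PU(n)$ for composite $n$}
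\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and every prime $p$, we express the $p$-local cohomology groups of $BPU(n)$ as an explicit direct sum of shifted copies of those of the spaces $BPU(p^k)$, $p^k\mid n$. We determine the integral cohomology ring of $BPU(n)$ whenever $n$ is divisible neither by $8$ nor by the square of an odd prime, and its mod $2$ cohomology, as an algebra over the Steenrod algebra, whenever $n\equiv4$ mod $8$.
\end{abstract}
\maketitle

\section{Introduction}

Let $PU(n)=U(n)/S^1$ be the projective unitary group. Its classifying space $BPU(n)$ classifies bundles of $n\times n$ matrix algebras, and its cohomology supplies the obstructions in the topological period-index problem \cite{AW14}. At a prime not dividing $n$, this cohomology agrees with that of $BSU(n)$. At the primes dividing $n$, complete results are few.

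The integral cohomology ring was computed by Brown \cite{Bro82} for $n=2$, by Vistoli \cite{Vis07} for $n$ an odd prime, and by Fan \cite{Fan24} for $n=4$.

The mod $2$ cohomology ring is due to Kono--Mimura \cite{KM75} and Toda \cite{Tod87} for $n\equiv2$ mod $4$. For $n=4$ it is due to Toda, and the Steenrod squares were found in \cite{Fan24}. For the mod $p$ cohomology of $BPU(p)$, see \cite{KY93,VV05,Fan25b}.

For general $n$, Crowley and Gu \cite{CG21} identified the quotient of $H^*(BPU(n);\Zz)$ by its torsion with the ring of Weyl group invariants. They left open whether the quotient map has a multiplicative section. The torsion itself has been computed only in low degrees \cite{Gu21,GZZZ22,FZZZ24,Fan24b}.

In this paper we reduce the computation of the cohomology groups of $BPU(n)$, for all $n$ and in all degrees, to the case of prime powers. Taking the cases $n=p$ and $n=4$ as input, we then determine the integral cohomology ring for every $n$ which is squarefree or four times an odd squarefree number. We do not compute the cohomology of $BPU(q)$ for the remaining prime powers $q=8,9,16,25,\dots$. By our reduction, that is all that is still missing from the additive structure for general $n$.

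The reduction comes from two splittings over $K(\Zz,3)$. The first uses the stratification of matrices by rank. Without the twist by $K(\Zz,3)$, it is the decomposition of the cohomological Hall algebra of the quiver $A_2$, due to Kontsevich--Soibelman \cite{KS11} (see also \cite{Rim13,RWY18}). The second is modelled on Koschorke's stratification of Fredholm operators \cite{Kos70}. The argument with Euler classes goes back to Atiyah--Bott \cite{AB83}, and the shape of the result recalls Karpenko's theory of upper motives \cite{Kar13}. For the ring structure we restrict to abelian subgroups, following \cite{KY93,VV05,Vis07}.

\section{Main results}

\begin{nota}
As in \cite{Fan24}, $\Lambda_n=\Zz[\sigma_1,\dots,\sigma_n]=H^*(BU(n);\Zz)$ is the ring of symmetric polynomials in $v_1,\dots,v_n$, and $K_n\subset\Lambda_n$ is the kernel of $\nabla=\sum_i\partial/\partial v_i$. Put $K_n^0=K_n\cap\nabla(\Lambda_n)$. For a prime power $q=p^k>1$ dividing $n$, let
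\[\Theta_q:\Lambda_n\to\Ff_p[\eta_1,\dots,\eta_k,u_1,\dots,u_{n/q}]\]
be evaluation at the $n$ linear forms $u_j+\epsilon_1\eta_1+\dots+\epsilon_k\eta_k$, $\epsilon_i\in\Ff_p$. Put $K_n^{(q)}=K_n\cap\ker\Theta_q$. This ideal contains $p$, and $K_n^{(2)}\subset K_n^{(4)}$ when $4\mid n$.

Let $x_3\in H^3(K(\Zz,3);\Zz)$ be the fundamental class and $\beta$ the integral Bockstein. Put
\[x_{2p+2}=\beta P^1x_3\ \ (p\text{ odd}),\quad x_{10}=\beta Sq^4Sq^2x_3,\quad x_{15}=\beta(Sq^2x_3\cdot Sq^4Sq^2x_3).\]
The same symbols denote the pullbacks along $BPU(n)\to K(\Zz,3)$. We abbreviate
\[\rho(\alpha_4,\alpha_6)=x_3^6\alpha_6+x_3^4x_{10}\alpha_4+x_3^5x_{15}+x_{10}^3+x_{15}^2.\]
Finally, $T_r$ is the diagonal torus of $PU(r)$. For $d\mid n$, the tensor product embeds $PU(d)\times T_{n/d}$ in $PU(n)$.
\end{nota}

We first state the known cases. In both theorems the copy of $K_n$ is a section of the restriction to $BU(n)$.

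\begin{thm}[Brown \cite{Bro82}, Vistoli {\cite[Proposition 3.1, Theorem 3.4]{Vis07}}]\label{thm:prime}
We have $H^*(BPU(2);\Zz)\cong K_2[x_3]/(2x_3)$, where $K_2=\Zz[p_1]$ and $p_1=\sigma_1^2-4\sigma_2$. For an odd prime $p$,
\[H^*(BPU(p);\Zz)\cong K_p[x_3,x_{2p+2}]/(x_3^2,\ x_3K_p^{(p)},\ x_{2p+2}K_p^{(p)}),\]
and $K_p/K_p^{(p)}=\Ff_p[\delta]$, where $\delta=\prod_{i\ne j}(v_i-v_j)$.
\end{thm}

\begin{thm}[Fan {\cite[Theorems 2.2, 2.3, Proposition 10.3]{Fan24}}]\label{thm:four}
The ring $K_4$ has generators $\alpha_2,\alpha_3,\alpha_4,\alpha_6$ and the single relation $64\alpha_6=97\alpha_2^3+27\alpha_3^2-144\alpha_2\alpha_4$. Modulo $2$, $\alpha_4\equiv\sigma_1\sigma_3+\sigma_2^2$ and $\alpha_6\equiv\sigma_1^2\sigma_4+\sigma_3^2+\sigma_1\sigma_2\sigma_3$. The ring $H^*(BPU(4);\Zz)$ is the quotient of $K_4[x_3,x_{10},x_{15}]$ by
\[(4,\alpha_2,\alpha_3)\,x_3+(2,\alpha_2,\alpha_3)(x_3^2,x_{10},x_{15})+(\rho(\alpha_4,\alpha_6)).\]
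\end{thm}

Fix a prime $p$ and write $n=p^am$ with $p\nmid m$. Call a partition \emph{$k$-divisible} if each of its parts exceeding $p^k$ is divisible by $p^k$ and has multiplicity divisible by $p^k$. The \emph{level} $\ell(\pi)$ of a partition $\pi$ is the largest $k\le a$ for which $\pi$ is $k$-divisible. Let $\Pi_n$ be the set of partitions $\pi$, including the empty one, all of whose parts $j$ satisfy $p^{\ell(\pi)}<j\le n$.

\begin{thm}\label{thm:add}
For every $n$, every prime $p$ and $\kk=\Zp$ or $\Ff_p$, there are isomorphisms
\[H^i(BPU(n);\kk)\cong\bigoplus_{\pi\in\Pi_n}H^{i-2|\pi|}(BPU(p^{\ell(\pi)});\kk).\]
\end{thm}

\begin{cor}\label{cor:range}
Let $a\ge1$. The $p$-primary torsion subgroups of $H^i(BPU(n);\Zz)$ and $H^i(BPU(p^a);\Zz)$ are isomorphic for $i<2p(p^a+p)+3$. The bound is sharp if $m>1$.
\end{cor}

The isomorphism of Theorem \ref{thm:add} is only additive. Products and Steenrod operations are reduced to prime powers by the next result.

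\begin{thm}\label{thm:detect}
For every $n$, every prime $p$ and $\kk=\Zp$ or $\Ff_p$, the restriction map
\[H^*(BPU(n);\kk)\to\prod_{k=0}^aH^*(BPU(p^k)\times BT_{n/p^k};\kk)\]
is injective.
\end{thm}

Elementary abelian $p$-subgroups detect the mod $p$ cohomology of $BPU(p)$, $p$ odd \cite{VV05}, and that of the classifying space of a torus. By Theorem \ref{thm:detect} they therefore detect $H^*(BPU(n);\Ff_p)$ whenever $p$ is odd and $p^2\nmid n$. This fails for $n=p^2$ \cite{Fan25a}.

Our main result on the ring structure contains Theorems \ref{thm:prime} and \ref{thm:four} as the cases $n=p$ and $n=4$. As in Vistoli's theorem, it is stated in terms of the ring of invariants $K_n$.

\begin{thm}\label{thm:ring}
Suppose that $n$ is divisible neither by $8$ nor by the square of an odd prime. Then $H^*(BPU(n);\Zz)\to K_n$ has a section which is a ring homomorphism. As a $K_n$-algebra, $H^*(BPU(n);\Zz)$ is generated by $x_3$, the classes $x_{2p+2}$ for the odd primes $p\mid n$, and, if $4\mid n$, the classes $x_{10},x_{15}$. The ideal of relations is generated by
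\begin{enumerate}[\rm(i)]
\item $x_3K_n^0$ and $2x_3^2$;
\item $x_{2p+2}K_n^{(p)}$, for each odd prime $p\mid n$;
\item $x_3^2K_n^{(2)}$, if $2\mid n$;
\item if $4\mid n$, the sets $x_{10}K_n^{(2)}$ and $(x_{15}+x_3^5)K_n^{(4)}$, the elements
\[x_{10}\alpha-x_3^2\alpha'\qquad(\alpha,\alpha'\in K_n^{(4)},\ \ \Theta_2(\alpha')=\eta_1^2\,\Theta_2(\alpha)),\]
and the element $\rho(\alpha_4,\alpha_6)$.
\end{enumerate}
In {\rm(iv)}, $\alpha_4,\alpha_6\in K_n$ are any homogeneous elements with
\[\Theta_4(\alpha_4)=(\eta_1^2+\eta_1\eta_2+\eta_2^2)^2,\qquad\Theta_2(\alpha_6)=\eta_1^2\,\Theta_2(\alpha_4)+\eta_1^6,\]
and such elements exist.
\end{thm}

For example, the torsion subgroup of $H^*(BPU(6);\Zz)$ is
\[x_3\Ff_2[x_3,z_4,z_{16},z_{24}]\ \oplus\ (E[x_3]\otimes\Ff_3[x_8])^+\otimes\Ff_3[z_{12},z_{36}],\]
where $E$ denotes an exterior algebra and subscripts are degrees.

We need some more notation for the mod $2$ cohomology. Let $\Gamma_p\cong(\Zz/p)^2\subset PU(p)$ be generated by the cyclic permutation matrix and by $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$, $\zeta=e^{2\pi i/p}$. Let $\Gamma_4=\Gamma_2\times\Gamma_2\subset PU(4)$, and let $D_q\subset\Gamma_q$ be the subgroup of diagonal matrices. Thus $\Theta_q$ is the restriction to $D_q\times T_{n/q}$.

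Put $L_r=H^2(BT_r;\Ff_p)$, and let $W_r=(\Sym L_r)^{S_r}$. This is the ring of symmetric polynomials over $\Ff_p$ in $r$ variables which are invariant under simultaneous translation of the variables. The polynomial
\[\Phi_q(y)=\prod_{\chi\in\Hom(\Gamma_q,S^1)}(y+c_1(\chi))\]
is additive and monic of degree $q^2$. So $y\mapsto\Phi_q(y)$, $y\in L_r$, defines a ring embedding $\Phi_q:\Sym L_r\to H^*(B\Gamma_q\times BT_r;\Ff_p)$ which multiplies degrees by $q^2$.

By Toda \cite{Tod87}, $H^*(BPU(4);\Ff_2)$ is
\begin{equation}\label{eq:toda}
\Ff_2[y_2,y_3,y_5,y_8,y_9,y_{12}]/(y_2y_3,\ y_2y_5,\ y_2y_9,\ y_9^2+y_3^2y_{12}+y_5^2y_8).
\end{equation}
The classes $y_2,y_8,y_{12}$ restrict to $\sigma_1,\alpha_4,\alpha_6$, which freely generate $W_4$. The classes $y_3=x_3$, $y_5$, $y_9$ come from $K(\Zz,3)$ \cite[Proposition 8.1]{Fan24}. Let $\bar B$ be the quotient of \eqref{eq:toda} by $(y_2)$. We shall see that it embeds in $H^*(B\Gamma_4;\Ff_2)$.

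\begin{thm}\label{thm:mod2}
Let $n=4m$ with $m$ odd. Restriction to $T_n$, $\Gamma_2\times T_{2m}$ and $\Gamma_4\times T_m$ identifies $H^*(BPU(n);\Ff_2)$, as an algebra over the Steenrod algebra, with the ring of triples
\[(f_1,f_2,f_4)\in W_n\times\big(\Ff_2[w_2,w_3]\otimes\Phi_2W_{2m}\big)\times\big(\bar B\otimes\Phi_4W_m\big)\]
such that $f_1,f_2$ agree on $D_2\times T_{2m}$ and $f_2,f_4$ agree on $\Gamma_2\times D_2\times T_m$.
\end{thm}

Here $w_2,w_3$ are the Stiefel--Whitney classes of $\Gamma_2\subset PU(2)=SO(3)$. The Steenrod squares act componentwise, through their standard action on the cohomology of the three abelian groups.

\section{Local systems over $K(\Zz,3)$}

Let $\lambda=(n_1,\dots,n_l)$ be a tuple of nonnegative integers, not all zero. We ignore the order of the entries and the zero entries. Put $U_\lambda=\prod_iU(n_i)$, and let $PU_\lambda$ be its quotient by the circle of scalar matrices. There is a fibration
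\[BU_\lambda\to BPU_\lambda\to K(\Zz,3).\]
A homomorphism $U_\lambda\to U_{\lambda'}$ which is the identity on scalars induces a map over $K(\Zz,3)$.

For a commutative ring $\kk$, let $\DD_\kk$ be the derived category of local systems of complexes of $\kk$-modules on $K(\Zz,3)$. For $\NN\in\DD_\kk$, write $H^*(\NN)$ for the hypercohomology and $h^*(\NN)$ for the cohomology of the stalk. A space $f:X\to K(\Zz,3)$ defines an object $\MM(X)=Rf_*\kk$. Then $H^*(\MM(X))=H^*(X;\kk)$, and $h^*(\MM(X))$ is the cohomology of the homotopy fibre. We put $\MM_\lambda=\MM(BPU_\lambda)$. The following facts are standard.

\begin{enumerate}[(a)]
\item A morphism is an isomorphism if and only if it induces one on $h^*$.
\item There is a natural map $H^*(\NN)\to h^*(\NN)$. Its source is naturally a module over $H^*(K(\Zz,3))$, and its target is naturally a module over $H_*(\Omega K(\Zz,3))=H_*(BS^1)$. On $h^*(\MM_n)=\Lambda_n\otimes\kk$ the latter action is dual to the substitution $v_i\mapsto v_i+u$. In particular, a generator of $H_2(BS^1)$ acts as $\nabla$.
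\item Call a direct sum of objects $\MM_\lambda[-2j]$, $j\ge0$, \emph{locally finite} if each $j$ occurs finitely often. Such a sum is also the product, and $H^*$ and $h^*$ commute with it.
\item Pullback along a map over $K(\Zz,3)$, and multiplication by a class in $H^*(X;\kk)$, are induced by morphisms in $\DD_\kk$. So is integration along the fibres of a bundle $g:Y\to X$ whose fibres are coherently oriented closed connected manifolds of dimension $d$. It is obtained by applying $Rf_*$ to the truncation $Rg_*\kk\to\kk[-d]$.
\end{enumerate}

In Poincar\'e series the variable $t$ has degree $2$. Put $P_r(t)=\prod_{i=1}^r(1-t^i)^{-1}$. We use two classical identities (see \cite{RWY18}):
\begin{align}
P_rP_s&=\sum_{k=0}^{\min(r,s)}t^{(r-k)(s-k)}P_kP_{r-k}P_{s-k},\label{eq:pent}\\
\prod_{i\ge1}(1-t^i)^{-1}&=\sum_{j\ge0}t^{j(n+j)}P_{n+j}P_j.\label{eq:durfee}
\end{align}
The first counts the $r\times s$ matrices over a field with $1/t$ elements according to rank. The second counts partitions according to the largest $j\times(n+j)$ rectangle they contain.

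\section{Two splittings}

\subsection{Splitting by the rank of a matrix}
Let $\lambda=(r,s,\mu)$, where $\mu$ stands for the remaining entries. Let $A$ and $B$ be the standard representations of $U(r)$ and $U(s)$. For $0\le k\le\min(r,s)$ put $\lambda_k=(k,r-k,s-k,\mu)$, and let $C,A_0,B_0$ be the standard representations of the first three factors of $U_{\lambda_k}$. Setting $A=C\oplus A_0$ and $B=C\oplus B_0$ defines a homomorphism $i_k:PU_{\lambda_k}\to PU_\lambda$. Scalars act trivially on $\Hom(A_0,B_0)$, so this representation has an Euler class $e_k\in H^*(BPU_{\lambda_k})$.

Let $X_k=\Gr_{r-k}(A)\times\Gr_k(B)$, with tautological subbundles $A'\subset A$ and $B'\subset B$. It carries the $PU_\lambda$-equivariant vector bundle
\[E_k=\Hom(A,B)/\Hom(A/A',B').\]
The Borel construction of $X_k$ is $BPU_{(r-k,k,k,s-k,\mu)}$. It maps to $BPU_{\lambda_k}$ by the map $g$ which records $C=A/A'$, $A_0=A'$ and $B_0=B/B'$. Since $\operatorname{rank}E_k-\dim_\Cc X_k=(r-k)(s-k)$, we obtain a morphism
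\[\varphi_k:\MM_{\lambda_k}[-2(r-k)(s-k)]\to\MM_\lambda,\qquad\varphi_k(x)=\int_{X_k}e(E_k)\,g^*x.\]

\begin{lem}\label{lem:triangle}
On both $H^*$ and $h^*$, we have $i_l^*\varphi_k(x)=0$ for $l>k$, and $i_k^*\varphi_k(x)=e_kx$.
\end{lem}

\begin{proof}
By base change, $i_l^*\varphi_k(x)$ is the same integral, taken equivariantly for $PU_{\lambda_l}$. The composite $A\to C\to B$ is an invariant element of $\Hom(A,B)$ of rank $l$, and it gives an invariant section of $E_k$. This section vanishes at $(A',B')$ exactly when the composite kills $A'$ and has image in $B'$. If $l>k$ there is no such point, so $e(E_k)=0$.

If $l=k$, the only zero is the fixed point $z=(A_0,C)$. The derivative of the section at $z$ is, up to signs, the inclusion of $T_zX_k=\Hom(A_0,C)\oplus\Hom(C,B_0)$ in
\[(E_k)_z=\Hom(A_0,C)\oplus\Hom(C,B_0)\oplus\Hom(A_0,B_0).\]
The excess intersection formula gives $e(E_k)=z_!(e_k)$. As $g\circ z$ is the identity, the integral equals $e_kx$. The same argument applies with $U_{\lambda_l}$ in place of $PU_{\lambda_l}$.
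\end{proof}

\begin{prop}\label{prop:pent}
For any $\kk$, the morphisms $\varphi_k$ define an isomorphism
\[\bigoplus_{k=0}^{\min(r,s)}\MM_{(k,r-k,s-k,\mu)}[-2(r-k)(s-k)]\cong\MM_{(r,s,\mu)}.\]
\end{prop}

\begin{proof}
The stalk cohomology groups of both sides are free of finite rank over $\Zz$ in each degree. So it suffices to prove bijectivity on $h^*$ when $\kk$ is a field. Then $e_k$ is a nonzero element of the polynomial ring $h^*(\MM_{\lambda_k})$. If $k$ is the largest index with $x_k\ne0$, Lemma \ref{lem:triangle} gives $i_k^*\sum_j\varphi_j(x_j)=e_kx_k\ne0$. Thus the map is injective. The Poincar\'e series agree by \eqref{eq:pent}.
\end{proof}

\begin{cor}\label{cor:euclid}
The object $\MM_\lambda$ is a locally finite sum of shifts of objects $\MM_d$, with $d$ dividing $\gcd\lambda$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:pent} repeatedly to two nonzero entries, and stop at tuples with one nonzero entry. Note that $\gcd\lambda_k$ divides $\gcd\lambda$. Each step either has positive shift, or has $k=\min(r,s)>0$ and lowers the sum of the entries. No step raises that sum. Hence only finitely many sequences of steps have total shift below a given bound. The map from the sum over all terminating sequences to $\MM_\lambda$ is therefore bijective on each $h^i$.
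\end{proof}

\subsection{Splitting twisted $K$-theory}
Tensoring with lines defines an action of $BS^1$ on the spectrum $ku$ (see \cite{AS04,ABG10}). It preserves the components $\{n\}\times BU$ of $\Omega^\infty ku$. Taking homotopy orbits, we get fibrations
\[\{n\}\times BU\to\FF_n\to K(\Zz,3).\]
The map $\coprod_rBU(r)\to\Omega^\infty ku$ is equivariant. Since the action is by maps of spectra, subtraction and multiplication by an integer are equivariant too. So there are maps over $K(\Zz,3)$
\[f_j:BPU_{(n+j,j)}\to\FF_n,\qquad\FF_n\to\FF_{mn},\]
which on fibres are the class of $A-B$ and multiplication by $m$, respectively.

\begin{prop}\label{prop:durfee}
For $n\ge1$ and any $\kk$,
\[\MM(\FF_n)\cong\bigoplus_{j\ge0}\MM_{(n+j,j)}[-2j(n+j)].\]
\end{prop}

\begin{proof}
Let $\psi_j:\MM_{(n+j,j)}\to\MM_{(n+j,j)}[-2j(n+j)]$ be the projection to the summand $k=0$ in Proposition \ref{prop:pent}. We claim that $(\psi_jf_j^*)_{j\ge0}$ is an isomorphism. As before, it suffices to check this on $h^*$ over a field. By \eqref{eq:durfee}, it suffices to prove injectivity.

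Let $0\ne x\in H^*(BU;\kk)$ be homogeneous. For large $j$ we have $f_j^*x\ne0$, because $x$ restricts nontrivially to $BU(n+j)$. Choose the least $j$ with $y=f_j^*x\ne0$. Since $(C\oplus A_0)-(C\oplus B_0)=A_0-B_0$, the class $i_l^*y$ is a pullback of $f_{j-l}^*x$. So it vanishes for $1\le l\le j$.

Write $y=\sum_k\varphi_k(y_k)$. By Lemma \ref{lem:triangle}, the largest $k$ with $y_k\ne0$ has $i_k^*y\ne0$. Hence this $k$ is $0$, and $\psi_j(y)=y_0\ne0$.
\end{proof}

\begin{cor}\label{cor:retract}
Let $n=p^am$ with $p\nmid m$, and let $\kk$ be a $\Zp$-algebra. Then
\[\bigoplus_{j\ge0}\MM_{(n+j,j)}[-2j(n+j)]\cong\bigoplus_{j\ge0}\MM_{(p^a+j,j)}[-2j(p^a+j)].\]
In particular, $\MM_n$ is a retract of a locally finite sum of even shifts of $\MM_1,\MM_p,\dots,\MM_{p^a}$.
\end{cor}

\begin{proof}
Multiplication by $m$ is a $p$-local equivalence of $BU$, so $\MM(\FF_n)\cong\MM(\FF_{p^a})$. Now apply Proposition \ref{prop:durfee}. The term $j=0$ on the left is $\MM_n$, and $\gcd(p^a+j,j)$ divides $p^a$. So Corollary \ref{cor:euclid} gives the last statement.
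\end{proof}

\section{Proof of Theorem \ref{thm:add}}

Let $V_n(t)=\sum t^{|\pi|}$, summed over the $\pi\in\Pi_n$ of level $0$. If $p\nmid m$, then $V_m=(1-t)P_m$.

\begin{lem}\label{lem:comb}
The members of $\Pi_n$ of level $k$ have generating function $V_{n/p^k}(t^{p^{2k}})$, and
\begin{equation}\label{eq:V}
P_n(t)=\sum_{k=0}^aV_{n/p^k}(t^{p^{2k}})\,P_{p^k}(t).
\end{equation}
\end{lem}

\begin{proof}
Replace each part $j$ of a partition by $p^k$ parts equal to $p^kj$. This is a bijection from the partitions with parts in $[2,n/p^k]$ to the $k$-divisible partitions with parts in $(p^k,n]$, and it multiplies size by $p^{2k}$. A partition is $l$-divisible if and only if its image is $(k+l)$-divisible. This proves the first statement.

Adding or removing parts $\le p^k$ does not change the level of a partition of level $k$. So each partition with parts $\le n$ is uniquely the union of a member of $\Pi_n$, of level $k$ say, and a partition with parts $\le p^k$. This proves \eqref{eq:V}.
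\end{proof}

Theorem \ref{thm:add} is the case $F(\NN)=H^*(\NN\otimes\kk)$ of the next proposition.

\begin{prop}\label{prop:functor}
Let $F$ be an additive functor from $\DD_{\Zp}$ to graded $\Zp$-modules which commutes with shifts and locally finite sums. Suppose that each $F(\MM_\lambda)$ is nonnegatively graded and finitely generated in each degree. Then
\[F(\MM_n)\cong\bigoplus_{\pi\in\Pi_n}F(\MM_{p^{\ell(\pi)}})[-2|\pi|].\]
\end{prop}

\begin{proof}
Call a function $c$ from tuples to $\Zz[[t^{1/2}]]$ \emph{admissible} if
\begin{enumerate}[(1)]
\item $c(r,s,\mu)=\sum_kt^{(r-k)(s-k)}c(k,r-k,s-k,\mu)$, and
\item $\sum_{j\ge0}t^{j(n+j)}c(n+j,j)$ depends only on the $p$-adic valuation of $n$.
\end{enumerate}
We claim that there are series $Y_{n,k}\in\Zz[[t]]$ such that
\begin{equation}\label{eq:univ}
c(n)=\sum_{k=0}^aY_{n,k}\,c(p^k)\qquad\text{for every admissible }c.
\end{equation}
This is trivial if $n=p^a$, so let $n\ne p^a$. Iterating (1), as in Corollary \ref{cor:euclid}, writes $c(\lambda)$ as a $\Zz[[t]]$-linear combination of the $c(d)$, $d\mid\gcd\lambda$, with coefficients independent of $c$. Substitute these expressions in relation (2) between $n$ and $p^a$. We get a linear relation among the $c(d)$, $d\mid n$, in which the coefficient of $c(n)$ lies in $1+t\Zz[[t]]$. The claim follows by induction on $n$.

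To find the $Y_{n,k}$ we use test functions. For $e=p^l$, put
\[c_e(n_1,n_2,\dots)=\begin{cases}\prod_iP_{n_i/e}(t^{e^2})&\text{if $e$ divides every $n_i$,}\\0&\text{otherwise.}\end{cases}\]
Condition (1) for $c_e$ is \eqref{eq:pent} with $t^{e^2}$ in place of $t$, or else reads $0=0$. By \eqref{eq:durfee}, the sum in (2) equals $\prod_i(1-t^{e^2i})^{-1}$ if $e\mid n$, and it is $0$ otherwise. So $c_e$ is admissible, and \eqref{eq:univ} gives
\[P_{n/p^l}(t^{p^{2l}})=\sum_{k=l}^aY_{n,k}\,P_{p^{k-l}}(t^{p^{2l}})\qquad(0\le l\le a).\]
This triangular system has a unique solution. By \eqref{eq:V}, applied to $n/p^l$ and $t^{p^{2l}}$, the solution is $Y_{n,k}=V_{n/p^k}(t^{p^{2k}})$.

Finally, fix a module $Z$ equal to $\Zp$ or to some $\Zz/p^j$. Let $c(\lambda)$ be the generating function of the number of cyclic summands of $F(\MM_\lambda)$ isomorphic to $Z$. It is admissible by Proposition \ref{prop:pent} and Corollary \ref{cor:retract}. By \eqref{eq:univ} and Lemma \ref{lem:comb}, the two sides of the asserted isomorphism have the same number of summands $Z$ in each degree.
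\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The empty partition has level $a$, and partitions of level $0$ contribute no torsion. A nonempty $\pi\in\Pi_n$ of positive level has a part exceeding $p^a$. That part and its multiplicity are divisible by $p$, so $|\pi|\ge p(p^a+p)$. If $m>1$, equality holds for the partition with $p$ parts equal to $p^a+p$, which has level $1$. For $k\ge1$, the first torsion in $H^*(BPU(p^k);\Zz)$ is in degree $3$.
\end{proof}

\section{Proof of Theorem \ref{thm:detect}}

Let $|\lambda|$ be the sum of the entries of $\lambda$. For $d\mid\gcd\lambda$, the group $PU_\lambda$ contains $G_{\lambda,d}=PU(d)\times T_{|\lambda|/d}$.

\begin{lem}\label{lem:levi}
For any $\kk$, each nonzero $x\in H^i(BPU_\lambda;\kk)$ restricts nontrivially to $G_{\lambda,d}$ for some $d\mid\gcd\lambda$.
\end{lem}

\begin{proof}
We use induction on the pair $(i,|\lambda|)$, ordered lexicographically. If $\lambda$ has one nonzero entry, take $d=|\lambda|$. Otherwise let $\lambda=(r,s,\mu)$ with $r,s>0$. Write $x=\sum_j\varphi_j(x_j)$, and let $k$ be the largest index with $x_k\ne0$. Either $x_k$ has degree less than $i$, or $k>0$ and $|\lambda_k|<|\lambda|$. So $x_k$ restricts nontrivially to some $G_{\lambda_k,d}$.

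The cohomology of $BG_{\lambda_k,d}$ is a polynomial ring over $H^*(BPU(d);\kk)$. In it, $e_k$ is a product of Euler classes of representations $\End(\Cc^d)\otimes\chi$, where $\chi$ is a root of the torus factor. Each factor is a monic polynomial in $c_1(\chi)$, and $c_1(\chi)$ may be taken as one of the polynomial generators. So $e_k$ is not a zero divisor. Hence $i_k^*x=e_kx_k$ is nonzero on $G_{\lambda_k,d}$. Since $i_k$ maps this group into $G_{\lambda,d}$, the lemma follows.
\end{proof}

The theorem is trivial if $m=1$. If $m>1$, take $\lambda=(p^a,n-p^a)$, so that $\gcd\lambda=p^a$. The Grassmannian $PU(n)/PU_\lambda$ has Euler characteristic $\binom n{p^a}$, which is prime to $p$. By the transfer \cite{BG75}, restriction from $PU(n)$ to $PU_\lambda$ is injective. Now apply Lemma \ref{lem:levi}. \qed

\section{On the restriction to $\Gamma_q\times T_{n/q}$}\label{sec:res}

From now on $n=p^am$ with $p\nmid m$, and either $a\le1$ or $p^a=4$. The letter $q$ denotes a divisor of $p^a$ greater than $1$. The coefficient ring $\kk$ is $\Zp$, or $\Ff_2$ if $p=2$. Put
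\[b=x_{2p+2}\ \ (p\text{ odd}),\qquad b=x_3^2\ \ (p=2).\]
Let $B_q$ be the image of $H^*(BPU(q);\kk)$ in $H^*(B\Gamma_q;\Ff_p)$.

\begin{lem}\label{lem:B}
The class $b$ is not a zero divisor in $H^*(B\Gamma_q;\Ff_p)$, and the kernel of $H^*(BPU(q);\kk)\to B_q$ is $\Ann(b)$. For $\kk=\Zp$,
\begin{gather*}
B_p=\Ff_p[\delta,b]\otimes E[x_3]\ \ (p\text{ odd}),\qquad B_2=\Ff_2[p_1,x_3],\\
B_4=\Ff_2[\alpha_4,\alpha_6,x_3,x_{10},x_{15}]/(\rho(\alpha_4,\alpha_6)).
\end{gather*}
For $\kk=\Ff_2$, we have $B_2=\Ff_2[w_2,w_3]$ and $B_4=\bar B$.
\end{lem}

\begin{proof}
For odd $p$, the classes $b$ and $\delta$ restrict to generators of the $SL_2(\Ff_p)$-invariants in the polynomial part of $H^*(B\Gamma_p;\Ff_p)$, and $x_3$ restricts to a nonzero element of odd degree (\cite{Vis07}; see \cite[\S\S2--4]{Fan25b}). The claims then follow from Theorem \ref{thm:prime}. For $q=2$ they follow from the injectivity of $H^*(BSO(3);\Ff_2)\to H^*(B\Gamma_2;\Ff_2)$, with $x_3=w_3$ and $p_1=w_2^2$.

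Let $q=4$. The class $b$ is nonzero on $\Gamma_2\times1$, and $H^*(B\Gamma_4;\Ff_2)$ is a domain. So the kernel contains $\Ann(b)$. This in turn contains $(2,\alpha_2,\alpha_3)$ if $\kk=\Zz_{(2)}$, and $(y_2)$ if $\kk=\Ff_2$. In both cases the quotient by this last ideal is the ring claimed to be $B_4$. It is a domain of Krull dimension $4$, since its single relation is linear in $\alpha_6$, respectively $y_{12}$, with coprime coefficients. On the other hand, $H^*(B\Gamma_4;\Ff_2)$ is finite over the Chern classes of $\End(\Cc^4)$, which restricts to the regular representation of $\Gamma_4$. So $B_4$ has dimension $4$, and it cannot be a proper quotient of that domain.
\end{proof}

Put $A_q=\Gamma_q\times T_{n/q}$ and $R_q=B_q\otimes\Phi_qW_{n/q}\subset H^*(BA_q;\Ff_p)$.

\begin{lem}\label{lem:inv}
The image of $H^*(BPU(n);\kk)$ in $H^*(BA_q;\Ff_p)$ lies in $R_q$.
\end{lem}

\begin{proof}
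Let $r=n/q$, and let $y_i=u_i-u_r$, $i<r$, be the standard basis of $L_r$. The restriction factors through $PU(q)\times T_r$, so the image lies in $B_q[y_1,\dots,y_{r-1}]$. The coefficients of $\Phi_q$ are Chern classes of $\End(\Cc^q)$, so they lie in $B_q$. Hence this ring is free over $B_q[\Phi_q(y_1),\dots,\Phi_q(y_{r-1})]$, on the monomials with all exponents less than $q^2$.

Conjugation by a block diagonal matrix whose blocks lift elements $\gamma_1,\dots,\gamma_r$ of $\Gamma_q$ normalizes $A_q$. It fixes $H^*(B\Gamma_q;\Ff_p)$ and sends $u_i$ to $u_i+c_1(\chi_i)$, where $\chi_i$ is the commutator pairing with $\gamma_i$. This pairing is nondegenerate. So the image is invariant under each of the $q^2$ translations of each $y_i$, and these translations fix the $\Phi_q(y_j)$. Their differences are not zero divisors, so an invariant polynomial of degree less than $q^2$ in $y_i$ is constant in $y_i$. Thus the image lies in $B_q\otimes\Phi_q\Sym L_r$. It is also invariant under permutations of the blocks.
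\end{proof}

When $p^a=4$, put $A=\Gamma_2\times D_2\times T_m$, a subgroup of both $A_2$ and $A_4$. Let $J\subset W_{2m}$ be the kernel of the restriction to $D_2\times T_m$. Let $L'\subset H^2(BD_2\times BT_m;\Ff_2)$ be spanned by $L_m$ and the generator $\eta$ of $H^2(BD_2;\Ff_2)$. Restriction to $A$ maps $R_2$ into the subring $B_2\otimes\Phi_2\Sym L'$ of $H^*(BA;\Ff_2)$, with kernel $B_2\otimes\Phi_2J$.

\begin{prop}\label{prop:S}
Let $S$ be the image of $H=H^*(BPU(n);\kk)$ in $\prod_qR_q$. The kernel of $H\to S$ is $\Ann(b)$. Moreover:
\begin{enumerate}[\rm(1)]
\item If $a=1$, then $S=R_p$.
\item If $p^a=4$, then $S$ consists of all pairs in $R_2\times R_4$ which agree on $A$. The projection $S\to R_4$ is onto, with kernel $B_2\otimes\Phi_2J$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $b$ is not a zero divisor on any $A_q$, the kernel contains $\Ann(b)$. Conversely, let $x$ be in the kernel. By Lemma \ref{lem:B} and the K\"unneth formula, $bx$ vanishes on each $PU(q)\times T_{n/q}$. It also vanishes on $T_n$, as $b$ does. So $bx=0$ by Theorem \ref{thm:detect}.

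Write $P(-)$ for Poincar\'e series. Proposition \ref{prop:functor}, applied to the functor $H^*(\NN\otimes\kk)/\Ann(b)$, gives
\begin{equation}\label{eq:PS}
P(S)=\sum_qP(B_q)\,V_{n/q}(t^{q^2}).
\end{equation}
Since $p\nmid m$, we can translate the variables so that $\sigma_1=0$. This gives $W_m\cong\Ff_p[\sigma_2,\dots,\sigma_m]$, so $P(W_m)=V_m$. If $a=1$, then \eqref{eq:PS} reads $P(S)=P(R_p)$, and (1) follows.

Let $p^a=4$. Apply Proposition \ref{prop:functor} to the functor which takes the elements of $h^*(\NN\otimes\Ff_2)$ killed by $H_{>0}(BS^1)$. Its value on $\MM_r$ is $W_r$, and $W_2=\Ff_2[\sigma_1]$. Hence
\[P(W_{2m})=V_{2m}(t)+V_m(t^4)/(1-t).\]
By (1), for the group $PU(2m)$ and $\kk=\Ff_2$, the image of $W_{2m}$ in $H^*(BD_2\times BT_m;\Ff_2)$ contains that of $\Ff_2[w_2]\otimes\Phi_2W_m$. The latter ring restricts injectively, because $w_2\mapsto\eta$ and $\Phi_2$ is monic. Its Poincar\'e series is $V_m(t^4)/(1-t)$. So $P(J)\le V_{2m}$ coefficientwise.

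Let $S'\supset S$ be the ring of pairs which agree on $A$. The kernel of $S'\to R_4$ is $B_2\otimes\Phi_2J$. Therefore
\[P(S')\le P(B_2)V_{2m}(t^4)+P(B_4)V_m(t^{16})=P(S).\]
So $S'=S$, and equality forces $S\to R_4$ to be onto.
\end{proof}

\section{Proof of Theorem \ref{thm:ring}}

We first work at a single prime $p$, under the assumptions of Section \ref{sec:res} and with $\kk=\Zp$. All rings are localized at $p$. Let $\fa$ be the ideal of $H^*(K(\Zz,3))$ generated by $b$ if $a\le1$, and by $b,x_{10},x_{15}$ if $p^a=4$.

\subsection{Properties inherited from prime powers}
In the Serre spectral sequence of $BPU(n)\to K(\Zz,3)$, the only differential which can hit the third column is $d_3=\nabla(-)\,x_3$ \cite[Corollary 3.10]{Gu21}. Consequently:
\begin{equation}\label{eq:d3}
\text{if }x_3x=0,\text{ then the restriction of $x$ to $BU(n)$ lies in }\nabla(\Lambda_n).
\end{equation}

\begin{lem}\label{lem:prop}
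Let $H=H^*(BPU(n))$, $\ft=x_3H+\fa H$ and $N=\Ann(b)\subset H$.
\begin{enumerate}[\rm(1)]
\item The restriction $H\to K_n$ is onto, with kernel $\ft$.
\item $N\cap\fa H=0$, and $N\cap\ft$ is zero in even degrees.
\item Every element of $K_n^0$ has a lift in $N$ which is killed by $x_3$.
\end{enumerate}
\end{lem}

\begin{proof}
These statements make sense for any object $\NN$, with $H=H^*(\NN)$ and with $K_n$, $K_n^0$ replaced by $\ker\nabla$ and $\ker\nabla\cap\operatorname{im}\nabla$ in $h^*(\NN)$. They pass to even shifts, locally finite sums and retracts. By Corollary \ref{cor:retract}, it suffices to check them for $\MM_1$, $\MM_p$ and, if $p^a=4$, for $\MM_4$. They are clear for $\MM_1$.

In the other two cases, (1) and (2) are read off from Theorems \ref{thm:prime} and \ref{thm:four} and Lemma \ref{lem:B}. Indeed $N\cap\ft$ is zero for $\MM_p$, and it is $2x_3\Zz[\alpha_4,\alpha_6]$ for $\MM_4$.

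For (3), suppose that $\alpha=\nabla f\in K_p$. Then $f(v_1+u,\dots,v_p+u)=f+u\alpha$. Adding $\eta_1$ permutes the linear forms which define $\Theta_p$, so $\eta_1\Theta_p(\alpha)=0$. Thus $K_p^0\subset K_p^{(p)}$, and this ideal kills $x_3$ and $b$. For $\MM_4$, we have $(4,\alpha_2,\alpha_3)\subset K_4^0$ by \eqref{eq:d3}. Equality holds because $\Zz/4[\alpha_4,\alpha_6]$ injects into the cokernel of $\nabla$ \cite[Proposition 5.3]{Fan24}. This ideal also kills $x_3$ and $b$.
\end{proof}

If $a=0$, Lemma \ref{lem:prop} gives $H=K_n$, since $x_3$ and $b$ are zero. Assume from now on that $a\ge1$.

\subsection{The section}
Let $C_q\subset B_q$ be $\Ff_p[\delta]$, $\Ff_2[p_1]$ or $\Ff_2[\alpha_4,\alpha_6]$, according as $q$ is odd, $2$ or $4$. Then
\[R_q=R_q^0\oplus R_q^+,\qquad R_q^0=C_q\otimes\Phi_qW_{n/q},\qquad R_q^+=x_3R_q+\fa R_q.\]
On $D_q$, the generators of $C_q$ restrict as follows:
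\begin{equation}\label{eq:D}
\begin{gathered}
\delta\mapsto-\eta_1^{p(p-1)},\qquad p_1\mapsto\eta_1^2,\\
\alpha_4\mapsto(\eta_1^2+\eta_1\eta_2+\eta_2^2)^2,\qquad\alpha_6\mapsto\eta_1^2\eta_2^2(\eta_1+\eta_2)^2.
\end{gathered}
\end{equation}
So $C_q$ restricts injectively to $D_q$. As $\Phi_q$ is monic, $R_q^0$ restricts injectively to $D_q\times T_{n/q}$.

For $p=2$, we have $Sq^2w_3=w_2w_3$ and $Sq^4(w_2w_3)=w_2^3w_3+w_3^3$. Hence
\begin{equation}\label{eq:SO3}
x_{10}=p_1x_3^2,\quad x_{15}=x_3^5,\quad\rho(\alpha_4,\alpha_6)=x_3^6(\alpha_6+p_1\alpha_4+p_1^3)\quad\text{in }R_2.
\end{equation}

\begin{lem}\label{lem:split}
Let $S^0=S\cap\prod_qR_q^0$. Then $S=S^0\oplus(x_3S+\fa S)$. The projection $S^0\to R^0_{p^a}$ is onto. If $p^a=4$, its kernel is $C_2\otimes\Phi_2J$.
\end{lem}

\begin{proof}
For $a=1$ this is clear, so let $p^a=4$. The sum is direct because it is direct in each $R_q$. Put $C=\Ff_2[p_1]\otimes\Phi_2\Sym L'$. Then $B_2\otimes\Phi_2\Sym L'=C[x_3]$ is a polynomial ring over $C$. On $A$, the ring $R_2^0$ restricts into $C$, and $R_2^+$ restricts into $x_3C[x_3]$.

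We claim that $R_4^0$ also restricts into $C$. For $y\in L_m$, the class $\Phi_4(y)$ restricts to $\Phi_2(y)^2\Phi_2(y+\eta)^2\in C$. Next, Lemma \ref{lem:inv} for $n=4$ shows that $\alpha_4$ restricts on $\Gamma_2\times T_2$ to a polynomial in $p_1$, $x_3$ and $\Phi_2(u_1-u_2)$. These classes have degrees $4$, $3$ and $8$, and $\alpha_4$ has degree $8$, so $x_3$ does not occur. Finally $\rho(\alpha_4,\alpha_6)=0$ and \eqref{eq:SO3} give
\begin{equation}\label{eq:a6}
\alpha_6=p_1\alpha_4+p_1^3\quad\text{on }\Gamma_2\times T_2.
\end{equation}
This proves the claim.

Now take $(f_2,f_4)\in S$. The projection $S\to R_4$ is onto, so after subtracting an element of $x_3S+\fa S$ we may assume $f_4\in R_4^0$. Write $f_2=f_2^0+f_2^+$. On $A$, the class $f_2^+=f_4-f_2^0$ lies in $C\cap x_3C[x_3]=0$. Thus $f_2^+\in x_3B_2\otimes\Phi_2J$. By Proposition \ref{prop:S}, $(f_2^+,0)\in x_3S$ and $(f_2^0,f_4)\in S^0$. The remaining statements follow from the same proposition.
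\end{proof}

The preimage of $S^0$ in $H^{\rm even}$ is a subring. It meets $\ft$ trivially by Lemma \ref{lem:prop}(2). By Lemma \ref{lem:split}, it is a complement of $\ft^{\rm even}$. So it maps isomorphically to $K_n$. The inverse is a ring section, which we write $\alpha\mapsto\hat\alpha$.

The class $\hat\alpha$ restricts to $\Theta_q(\alpha)$ on $D_q\times T_{n/q}$. Hence its component in $R_q^0$ vanishes exactly when $\alpha\in K_n^{(q)}$. Therefore
\begin{equation}\label{eq:quot}
K_n/K_n^{(p)}\cong S^0,\qquad K_n/K_n^{(p^a)}\cong R^0_{p^a},
\end{equation}
and $K_n^{(4)}/K_n^{(2)}\cong C_2\otimes\Phi_2J$ if $p^a=4$.

Suppose that $p^a=4$. By \eqref{eq:quot}, the generators $\alpha_4,\alpha_6$ of $C_4$ lift to $K_n$. For such lifts, \eqref{eq:a6} shows that $\alpha_6+p_1\alpha_4+p_1^3\in R_2^0$ lies in $C_2\otimes\Phi_2J$. We can make it zero by changing the lift of $\alpha_6$ by an element of $K_n^{(4)}$. By \eqref{eq:D}, the lifts so obtained satisfy the two conditions in Theorem \ref{thm:ring}. Conversely, any elements which satisfy those conditions lift the generators of $C_4$, and satisfy $\alpha_6+p_1\alpha_4+p_1^3=0$ in $R_2^0$.

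\subsection{The relations}
Let $Q$ be the localization at $p$ of the $K_n$-algebra presented in Theorem \ref{thm:ring}. The generators belonging to other primes vanish in $Q$.

We check that the relations hold in $H$. Let $\alpha\in K_n^0$. The lift given by Lemma \ref{lem:prop}(3) maps to $0\in S^0$, so it is $\hat\alpha$. Hence $x_3\hat\alpha=0$. We have $2x_3^2=0$ by graded commutativity. The remaining relations at $p$ lie in $\fa H$. By Lemma \ref{lem:prop}(2), it suffices to check them in each $R_q$. There they follow from \eqref{eq:SO3}, \eqref{eq:quot} and the injectivity of the restriction of $R_q^0$ to $D_q\times T_{n/q}$.

So we have a homomorphism $Q\to H$. It is onto by Lemma \ref{lem:prop}(1) and induction on the degree.

Next we show that $Q/K_n^{(p)}Q\to S$ is injective. If $a=1$, then by \eqref{eq:quot} the source is a quotient of $R_p^0[b]\otimes E[x_3]$ for odd $p$, and of $R_2^0[x_3]$ for $p=2$. In both cases this ring is $R_p=S$.

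Let $p^a=4$. The ideal $K_n^{(4)}/K_n^{(2)}\cong C_2\otimes\Phi_2J$ is stable under multiplication by $p_1$. So every $\alpha\in K_n^{(4)}$ occurs in a relation $x_{10}\alpha=x_3^2\alpha'$. By (iv), the ideal generated by $K_n^{(4)}$ in $Q/K_n^{(2)}Q$ is then spanned by the elements $\alpha x_3^i$ with $\alpha\in K_n^{(4)}$. It therefore maps isomorphically onto
\[(C_2\otimes\Phi_2J)[x_3]=\ker(S\to R_4).\]
The quotient by this ideal is a quotient of $R_4^0[x_3,x_{10},x_{15}]/(\rho(\alpha_4,\alpha_6))=R_4$, and it maps onto $R_4$. This proves the injectivity.

It follows that the kernel of $Q\to H$ lies in $K_n^{(p)}Q$, which equals $K_n^{(p)}+K_n^{(p)}x_3$ by the relations. Suppose that $\hat\alpha+x_3\hat\alpha'=0$ in $H$. Restriction to $BU(n)$ gives $\alpha=0$. Then $\alpha'\in K_n^0$ by \eqref{eq:d3}, so $x_3\alpha'=0$ in $Q$. Thus $Q\cong H$.

\subsection{Passage to integer coefficients}
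By Lemma \ref{lem:prop}(1) at every prime, $H^*(BPU(n);\Zz)\to K_n$ is onto. Its kernel is the direct sum of the ideals $\ft$ for the primes $p\mid n$. So each $\alpha\in K_n$ has a unique lift which localizes to $\hat\alpha$ at all these primes. The resulting section is multiplicative, because this can be checked locally. The $2$-local elements $\alpha_4,\alpha_6$ found above can be multiplied by an odd integer so as to lie in $K_n$.

The relations of Theorem \ref{thm:ring} hold at every prime, hence integrally. The induced homomorphism from the presented algebra to $H^*(BPU(n);\Zz)$ is an isomorphism at every prime, hence an isomorphism. \qed

\section{Proof of Theorem \ref{thm:mod2}}

Take $\kk=\Ff_2$ and $H=H^*(BPU(n);\Ff_2)$. We claim that the restriction $H\to W_n$ is onto, and that it is injective on $\Ann(b)$. As in Lemma \ref{lem:prop}, it suffices to check this for $n=1,2,4$. The first two cases are clear. For $n=4$ it follows from \eqref{eq:toda}, since $\Ann(b)=y_2\Ff_2[y_2,y_8,y_{12}]$.

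By the claim and Proposition \ref{prop:S}, $H$ embeds in the ring of triples. The embedding is given by restriction maps, so it commutes with Steenrod squares.

Conversely, let $(f_1,f_2,f_4)$ be a triple as in the theorem. Since $H\to W_n$ is onto, we may assume $f_1=0$. Then $f_2$ vanishes on $D_2\times T_{2m}$, and hence $f_4$ vanishes on $D_4\times T_m$. The rings $\Ff_2[w_2]\otimes\Phi_2W_{2m}$ and $\Ff_2[y_8,y_{12}]\otimes\Phi_4W_m$ restrict injectively to these two groups, while $w_3,y_3,y_5,y_9$ restrict to zero. So $f_2\in w_3R_2$ and $f_4\in(y_3,y_5,y_9)R_4$.

The classes $y_3,y_5,y_9$ come from $K(\Zz,3)$, so they define classes in $H$ which vanish on $T_n$. The map $H\to R_4$ is onto. Subtracting an element of $(y_3,y_5,y_9)H$, we may therefore assume $f_1=0$ and $f_4=0$. Then $f_2$ lies in $w_3R_2$ and vanishes on $A$, so $f_2=w_3f$ with $f\in B_2\otimes\Phi_2J$. By Proposition \ref{prop:S}, the pair $(f,0)\in S$ is the image of some $x\in H$. The class $x_3x$ restricts to $(0,f_2,0)$. \qed

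\end{document}
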